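# A short proof of Hutchinson's theorem on the second homology of SL₂ of S-integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchinson identified $H_2(\mathrm{SL}_2(\mathcal O_T),\mathbb Z)$, for all sufficiently large sets $T$ of places of a global field, with the kernel of the tame symbols outside $T$. He deduced the structure of $H_2(\mathrm{SL}_2(\mathbb Z[1/m]),\mathbb Z)$ when $6\mid m$. We give a short proof of both results. Its main step compares the conjugates of one splitting of a central extension. The proof needs no spectral sequence, no abelianization of principal congruence subgroups, no calculation with cycles and no computer calculation.

## 1. Introduction

Let $K$ be a global field. Sets of places are always nonempty and contain the archimedean places. For such a set $T$, let $\mathcal O_T$ be the ring of elements of $K$ that are integral outside $T$. Homology has integer coefficients, and for a ring $A$ we write
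$$H(A)=H_2(\mathrm{SL}_2(A)).$$
By the Matsumoto–Moore theorem, $H(K)=K_2(2,K)$. For a finite place $\mathfrak p$ with residue field $k(\mathfrak p)$, let
$$\partial_{\mathfrak p}\colon H(K)\to H_2(\mathrm{SL}(K))=K_2(K)\to k(\mathfrak p)^\times$$
be stabilization followed by the tame symbol. For a subring $A\subset K$ we also write $\partial_{\mathfrak p}$ for the induced map on $H(A)$. Put
$$\tilde K_2(2,\mathcal O_T)=\bigcap_{\mathfrak p\notin T}\ker\partial_{\mathfrak p}\subset H(K).$$

Call $S$ *admissible* if $S$ is finite, $|S|\ge2$, and $\mathcal O_S$ has a unit $\lambda$ such that $\lambda^2-1$ is also a unit. We prove the main results of [Hu], its Theorems 6.10 and 6.12.

**Theorem A.**

1. *There is an admissible $S$ for which the natural map $H(\mathcal O_S)\to\tilde K_2(2,\mathcal O_S)$ is an isomorphism.*
2. *For every such $S$ and every $T\supset S$, finite or infinite, the following sequence is exact:*
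$$0\to H(\mathcal O_T)\to K_2(2,K)\xrightarrow{(\partial_{\mathfrak p})}\bigoplus_{\mathfrak p\notin T}k(\mathfrak p)^\times\to0 .$$

**Theorem B.** *For $K=\mathbb Q$ one may take $S=\{\infty,2,3\}$. For every set $\Pi$ of prime numbers containing $2$ and $3$,*
$$H\big(\mathbb Z[1/p:p\in\Pi]\big)\cong\mathbb Z\oplus\bigoplus_{p\in\Pi}\mathbb F_p^\times .$$

### Previous proofs

Hutchinson inverts one prime $\mathfrak p$ at a time, using the Mayer–Vietoris sequence of an amalgam over $\Gamma_0(\mathfrak p)$. The central point is that $H_2(\Gamma_0(\mathfrak p))$ maps onto $H_2$ of a vertex group.

Mirzaii, Ramos and Verissimo [MRV] computed $H(\mathbb Z[1/n])$ whenever one of $2,3,5,7,13$ divides $n$. They use Hutchinson's theorem and the work of Adem and Naffah [AN] as inputs. Amorim, Picinini, Ramos and Verissimo [APRV2] gave a refined version of Theorem A, and weakened the hypothesis on units in Hutchinson's exact sequence for rings that are not totally imaginary. Their proof of the central point follows his method: it uses the abelianization of a principal congruence subgroup, obtained from the congruence subgroup property in [APRV1], and then compares two Hochschild–Serre spectral sequences. The further generalizations in these papers are not treated here.

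### What is new

We keep Hutchinson's amalgam, his short computation of $H_1(\Gamma_0(\mathfrak p))$, and his closing finite-generation argument. We replace the three laborious steps.

| Step | In [Hu] | Here |
|---|---|---|
| Surjectivity on $H_2$ | 5.10–5.16: Serre's congruence subgroup theorem, index counts, homology of $\mathrm{SL}_2(\mathbb F_q)$ with twisted coefficients, two spectral sequences | Lemma 1: a commutator identity shows that the conjugates of a splitting agree on the principal congruence subgroup |
| The connecting map and the tame symbol | 5.6–5.8: special generators of $K_2(2,K)$, quadratic extensions, a calculation in the bar resolution | Proposition 2: one kernel contains the other, and their indices force equality |
| The case $\mathbb Z[1/6]$ | 6.11: the computer calculation of Bui and Ellis [BE] | Section 6: Lemma 1 and the count $18/9=2$ |

Using commutators with a diagonal matrix to control lifts of unipotent elements goes back to Steinberg [St]. To my knowledge it has not been applied to this problem in the way it is in Lemma 1.

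## 2. Quoted results

Write
$$x(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad y(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad h=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},$$
and denote a general matrix by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. With $[g,g']=gg'g^{-1}g'^{-1}$ we have
$$[h,x(t)]=x\big((\lambda^2-1)t\big),\qquad [h,y(t)]=y\big((\lambda^{-2}-1)t\big).\tag{1}$$

We quote four classical results, all of which the original proof also needs. We use no result proved in [Hu] or its sequels.

**(Q1) Elementary generation** (Vaserstein [Va], Liehl [Li]). *Let $A=\mathcal O_S$ with $2\le|S|<\infty$, and let $\mathfrak p$ be a nonzero prime ideal of $A$. The group of matrices in $\mathrm{SL}_2(A)$ with $a\equiv d\equiv1$ and $c\equiv0\pmod{\mathfrak p}$ is generated by $x(A)$ and $y(\mathfrak p)$.*

For a general nonzero ideal $I$ in place of $\mathfrak p$, their theorem says that the elementary subgroup is normal with quotient $SK_1(A,I)$. By [BMS, Corollary 4.3] this quotient is trivial unless all places in $S$ are complex. In that case a prime $r$ can divide its order only if $v_{\mathfrak r}(I)/v_{\mathfrak r}(r)-1/(r-1)\ge1$ for all $\mathfrak r\mid r$. This never holds when $I$ is prime, so (Q1) has no exceptions.

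**(Q2) Amalgams** (Ihara, Serre [Se, II.1.4]). *Let $R\subset K$ be the valuation ring of a finite place $\mathfrak p$, with uniformizer $\pi$. Put $D=\mathrm{diag}(\pi,1)$ and*
$$G'=\mathrm{SL}_2(R),\qquad P'=D^{-1}G'D,\qquad \Gamma'=G'\cap P'.$$
*Every $\mathfrak p$-adically dense subgroup $X$ of $\mathrm{SL}_2(K)$ is the amalgam $(X\cap G')*_{X\cap\Gamma'}(X\cap P')$.*

**(Q3) Finiteness** ([BS] for number fields, [Be] for function fields). *If $3\le|S|<\infty$, then $\mathrm{SL}_2(\mathcal O_S)$ is finitely presented. Hence $H(\mathcal O_S)$ is finitely generated.*

**(Q4) Symbols** ([Ma], [Mo], [DS]). *The abelian group $H(K)$ has generators $c(u,v)$, for $u,v\in K^\times$, and defining relations*
$$c(u,1)=c(1,u)=0,\qquad c(u,v)+c(uv,w)=c(u,vw)+c(v,w),$$
$$c(u,v)=c(v^{-1},u)=c(u,-uv),\qquad c(u,v)=c(u,(1-u)v)\quad(u\ne1).$$
*Stabilization sends $c(u,v)$ to the Steinberg symbol $\{u,v\}$. For $R$ as in (Q2), the tame symbol $K_2(K)\to k(\mathfrak p)^\times$ is onto and vanishes on the image of $K_2(R)$.*

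Consequently $\partial_{\mathfrak p}\colon H(K)\to k(\mathfrak p)^\times$ is onto, and each element of $H(K)$ is killed by almost all $\partial_{\mathfrak p}$. Moreover,
$$\partial_{\mathfrak p}\ \text{ kills the images of } H_2(G') \text{ and } H_2(P').\tag{2}$$
For $G'$ this holds because the map to $K_2(K)$ factors through $H_2(\mathrm{SL}(R))=K_2(R)$. The group $P'$ is conjugate to $G'$ in $\mathrm{SL}_3(K)$, by $\mathrm{diag}(\pi,1,\pi^{-1})$, so its $H_2$ has the same image in $K_2(K)$.

We also use textbook facts (see [Br]): the Mayer–Vietoris sequence, transfer, universal coefficients, and the following two computations.

* $H_2(\mathrm{SL}_2(\mathbb Z))=0$, and $H_1(\mathrm{SL}_2(\mathbb Z))=\mathbb Z/12$ is generated by $x(1)$.
* If $k$ is a finite field of characteristic $p$, then $H_2(\mathrm{SL}_2(k))$ is a $p$-group. Indeed, the Sylow subgroups for the other primes are cyclic or generalized quaternion, so they have trivial $H_2$.

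## 3. The key lemma

Fix a finite set $S$ and a place $\mathfrak p\notin S$. Put $A=\mathcal O_S$ and $B=\mathcal O_{S\cup\{\mathfrak p\}}$. We regard $\mathfrak p$ as an ideal of $A$, not necessarily principal. Let $k=A/\mathfrak p$ have order $q$ and characteristic $p$.

The intersections of $G',P',\Gamma'$ with $\mathrm{SL}_2(B)$ are
$$G=\mathrm{SL}_2(A),\qquad P=\mathrm{SL}_2(K)\cap\begin{pmatrix}A&\mathfrak p^{-1}\\ \mathfrak p&A\end{pmatrix},\qquad \Gamma=\mathrm{SL}_2(K)\cap\begin{pmatrix}A&A\\ \mathfrak p&A\end{pmatrix}.$$
The ring $B$ is $\mathfrak p$-adically dense in $K$, and $\mathrm{SL}_2(K)$ is generated by elementary matrices. So $\mathrm{SL}_2(B)$ is dense, and (Q2) gives $\mathrm{SL}_2(B)=G*_\Gamma P$. The Mayer–Vietoris sequence is
$$H_2(G)\oplus H_2(P)\to H(B)\xrightarrow{\delta}H_1(\Gamma)\xrightarrow{\alpha}H_1(G)\oplus H_1(P)\to H_1(\mathrm{SL}_2(B)).\tag{3}$$

Define $\rho\colon P\to\mathrm{SL}_2(k)$ by $\rho(g)=DgD^{-1}\bmod\pi$, and let $N=\ker\rho$. The subgroups
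$$U_+=x(\mathfrak p^{-1}),\qquad U_-=y(\mathfrak p)$$
map onto $x(k)$ and $y(k)$, so $\rho$ is onto. We have $U_+\cap N=x(A)$ and $U_-\cap N=y(\mathfrak p^2)$.

Through $\rho$, the group $P$ acts transitively on the $q+1$ lines in $k^2$. The stabilizer $P_L$ of any line $L$ contains $N$. Let $L_+$ and $L_-$ be the first and second coordinate axes. Then $P_{L_-}=\Gamma$. The group $U_\pm$ fixes $L_\pm$ and permutes the other lines transitively.

Finally, let $\Gamma_1$ be the kernel of the surjection $\Gamma\to k^\times$, $g\mapsto a\bmod\mathfrak p$. If $|S|\ge2$, then (Q1) gives
$$N\subset\Gamma_1=\langle\,U_+\cap N,\ U_-\,\rangle.\tag{4}$$

**Lemma 1.** *Suppose that $|S|\ge2$ and that $p\in(\lambda^2-1)A$ for some $\lambda\in A^\times$. Then $H_2(\Gamma)\to H_2(P)$ is onto. Consequently $\ker\delta$ is the image of $H(A)\to H(B)$.*

The hypothesis holds for every admissible $S$. It also holds for $A=\mathbb Z[1/2]$, $p=3$, $\lambda=2$.

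*Proof.* By transfer, the cokernel of $H_2(\Gamma)\to H_2(P)$ is killed by $[P:\Gamma]=q+1$, which is prime to $p$. If the cokernel is nonzero, it therefore has a nonzero homomorphism to
$$M=\bigoplus_{r\ne p}\mathbb Q_r/\mathbb Z_r .$$
Since $M$ is divisible, $H^2(-,M)=\mathrm{Hom}(H_2(-),M)$. So it suffices to show that a central extension
$$1\to M\to E\to P\to1$$
splits if it has a splitting $\sigma\colon\Gamma\to E$ over $\Gamma$.

*Conjugate splittings.* The group $P$ acts on $E$ by conjugation by lifts. Write this action as $e\mapsto{}^ge$. For a line $L=gL_-$, define a splitting over $P_L=g\Gamma g^{-1}$ by
$$\sigma_L(z)={}^g\sigma(g^{-1}zg).$$
This does not depend on the choice of $g$, because an element $\gamma\in\Gamma$ acts on $E$ as conjugation by $\sigma(\gamma)$. By construction,
$$\sigma_{gL}(gzg^{-1})={}^g\sigma_L(z)\qquad(g\in P,\ z\in P_L).\tag{5}$$
Let $N_0$ be the subgroup of $N$ on which all the $\sigma_L$ agree. By (5), $N_0$ is normal in $P$ and $\sigma(N_0)$ is normal in $E$.

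*They agree on $N$.* Fix a sign and a line $L\ne L_\pm$. On $P_L\cap P_{L_\pm}$, the splittings $\sigma_L$ and $\sigma_{L_\pm}$ differ by a homomorphism $\chi$ to $M$. Choose $u\in U_\pm$ with $L=uL_\mp$. Since $h$ fixes both axes, $h'=uhu^{-1}$ lies in $P_L\cap P_{L_\pm}$. Since $U_\pm$ is abelian, $h'$ acts on it by conjugation exactly as $h$ does.

Let $z\in U_\pm\cap N$. By (1) and the hypothesis on $\lambda$, we have $z^p=[h',z']$ for some $z'\in U_\pm\cap N$. Thus $\chi$ kills $z^p$. As $M$ has no $p$-torsion, $\chi$ kills $z$. Since $L$ was arbitrary, $U_\pm\cap N\subset N_0$.

Now (4) gives $N\subset N_0U_-$. Hence $N=N_0\,(U_-\cap N)=N_0$.

*Conclusion.* The subgroup $\sigma(N)$ is normal in $E$, and $E$ is the pullback of the central extension $E/\sigma(N)$ of $P/N=\mathrm{SL}_2(k)$ by $M$. That extension splits, because $H_2(\mathrm{SL}_2(k))$ is a $p$-group and so $H^2(\mathrm{SL}_2(k),M)=0$. Hence $E$ splits.

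For the last assertion, the image of $H_2(P)$ in $H(B)$ now equals that of $H_2(\Gamma)$, which lies in that of $H_2(G)=H(A)$. Apply (3). ∎

## 4. Inverting primes

**Proposition 2.** *If $S$ is admissible, then $\mathrm{SL}_2(A)$ is perfect and the following sequence is exact:*
$$H(A)\to H(B)\xrightarrow{\partial_{\mathfrak p}}k^\times\to0 .$$

*Proof.* By (Q1) and (1), the group $\Gamma_1$ is generated by commutators of elements of $\Gamma$. So $\Gamma_1=[\Gamma,\Gamma]$, and $g\mapsto a\bmod\mathfrak p$ identifies $H_1(\Gamma)$ with $k^\times$.

The group $\mathrm{SL}_2(k)$ is perfect, by (1). Each of $G$ and $P$ maps onto it with kernel contained in $\Gamma_1=[\Gamma,\Gamma]$, so $G$ and $P$ are perfect. By (3) and Lemma 1, the sequence
$$H(A)\to H(B)\xrightarrow{\delta}k^\times\to0$$
is exact. It remains to compare $\delta$ with $\partial_{\mathfrak p}$.

The analogue of (Q1) for the local ring $R$ is elementary. If $g\in\Gamma'$ has $a\equiv1\pmod\pi$, then
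$$y(1-a)\;x(-1)\;y\!\left(\tfrac{a-1-c}{a}\right)g$$
has first column $(1,0)$. So $g$ lies in the group generated by $x(R)$ and $y(\pi R)$. As before, $g\mapsto a\bmod\pi$ therefore identifies $H_1(\Gamma')$ with $k^\times$.

The amalgam $\mathrm{SL}_2(K)=G'*_{\Gamma'}P'$ thus has a connecting map $\delta'\colon H(K)\to k^\times$. By naturality, $\delta$ is the composite of $H(B)\to H(K)$ with $\delta'$.

The kernel of $\delta'$ is generated by the images of $H_2(G')$ and $H_2(P')$. By (2),
$$\ker\delta'\subset\ker\partial_{\mathfrak p}\subset H(K).$$
The first subgroup has index at most $q-1$ in $H(K)$, and the second has index exactly $q-1$. So they are equal, and $\partial_{\mathfrak p}=\theta\circ\delta'$ for some automorphism $\theta$ of $k^\times$. Replacing $\delta$ by $\theta\circ\delta$ preserves exactness. ∎

**Corollary 3.** *If $S$ is admissible and $T\supset S$ is arbitrary, then the following sequence is exact:*
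$$H(\mathcal O_S)\to H(\mathcal O_T)\xrightarrow{(\partial_{\mathfrak p})}\bigoplus_{\mathfrak p\in T\setminus S}k(\mathfrak p)^\times\to0 .$$

*Proof.* The composite is trivial by (2). By (2) and Proposition 2, the image of $H(\mathcal O_{S\cup\{\mathfrak p\}})$ maps onto the summand $k(\mathfrak p)^\times$. So the second map is onto.

Let $z$ be in its kernel. Homology commutes with directed unions, so $z$ comes from $H(\mathcal O_{T'})$ for some finite $T'$ with $S\subset T'\subset T$. Every finite set containing $S$ is admissible. Using Proposition 2, remove the places of $T'\setminus S$ one at a time. At each step the lift has the same image in $H(K)$, hence the same tame symbols. So $z$ comes from $H(\mathcal O_S)$. ∎

## 5. Proof of Theorem A

Let $S$ be admissible and let $T\supset S$. We claim that
$$H(\mathcal O_T)\to H(K)\to\bigoplus_{\mathfrak p\notin T}k(\mathfrak p)^\times\to0\tag{6}$$
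is exact. For finite $T$, this is Corollary 3 applied to $T$ and the set of all places. For infinite $T$, take the direct limit over the finite sets between $S$ and $T$.

Put $\mathcal K_T=\ker(H(\mathcal O_T)\to H(K))$. An element of $\mathcal K_T$ has trivial tame symbols. By Corollary 3 it comes from an element of $H(\mathcal O_S)$, which necessarily lies in $\mathcal K_S$. Thus
$$\mathcal K_S\to\mathcal K_T\ \text{ is onto.}\tag{7}$$
If $\mathcal K_S=0$, then (6) and (7) give part 2 of the theorem.

For part 1, choose $\lambda\in K\setminus\{0,\pm1\}$. Choose a finite set $S_0$, with $|S_0|\ge3$, outside which $\lambda$ and $\lambda^2-1$ are units. Then $S_0$ is admissible, and $\mathcal K_{S_0}$ is finitely generated by (Q3).

Since $H(K)$ is the direct limit of the groups $H(\mathcal O_S)$ over finite $S$, there is a finite $S\supset S_0$ for which $\mathcal K_{S_0}\to\mathcal K_S$ is zero. By (7) this map is also onto, so $\mathcal K_S=0$. Together with (6), this proves part 1. ∎

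## 6. Proof of Theorem B

**Step 1: $H(\mathbb Z[1/2])$ is cyclic.** This is known from [AN]; here is a direct proof. Take $A=\mathbb Z$ and $p=2$ in (3). Both $G$ and $P$ are isomorphic to $\mathrm{SL}_2(\mathbb Z)$, so $H(\mathbb Z[1/2])$ embeds in the kernel of $H_1(\Gamma)\to H_1(G)=\mathbb Z/12$.

The group $\Gamma$ is generated by $-1$, $x(1)$ and $y(2)$. To see this, note that a first column $(a,c)$ has $a$ odd and $c$ even. If $c\ne0$, reduce $a$ modulo $c$ and then $c$ modulo $2a$, taking remainders of least absolute value. This decreases $|c|$, so we eventually reach $c=0$.

The matrix $w=y(2)x(-1)$ has trace zero, so $w^2=-1$. Hence $x(1)$ and $w$ generate $\Gamma$. Since $y(2)$ is conjugate to $x(-2)$ in $G$, the image of $w$ in $\mathbb Z/12$ is $-3$, which has order $4$. The kernel above therefore meets $\langle w\rangle$ trivially, and so embeds in the cyclic group $H_1(\Gamma)/\langle w\rangle$.

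**Step 2: $H(\mathbb Z[1/6])$ has a cyclic subgroup of index at most $2$.** Take $A=\mathbb Z[1/2]$, $p=3$ and $\lambda=2$. Let $Z$ be the image of $H(A)$ in $H(\mathbb Z[1/6])$. It is cyclic by Step 1. By Lemma 1 and (3), its index is the order of the kernel of
$$\alpha\colon H_1(\Gamma)\to H_1(G)\oplus H_1(P).$$

The set $\{\infty,2,3\}$ is admissible, so $\mathrm{SL}_2(\mathbb Z[1/6])$ is perfect and $\alpha$ is onto. Both $G$ and $P$ map onto $\mathrm{SL}_2(\mathbb F_3)$, hence onto $\mathbb Z/3$. So the target of $\alpha$ has order at least $9$.

By (Q1), $\Gamma$ is generated by $-1$, $x(A)$ and $y(3A)$. By (1), the subgroups $x(3A)$ and $y(9A)$ die in $H_1(\Gamma)$. So $|H_1(\Gamma)|\le2\cdot3\cdot3=18$, and $|\ker\alpha|\le2$.

**Step 3: conclusion.** Define $s\colon H(\mathbb Q)\to\mathbb Z$ by $s(c(u,v))=1$ if $u$ and $v$ are both negative, and $s(c(u,v))=0$ otherwise. This is the usual real symbol, and it respects the relations in (Q4). Consider
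$$\varphi=(s,\partial_3)\colon H(\mathbb Z[1/6])\to\mathbb Z\oplus\mathbb F_3^\times .$$
The symbols $c(-1,-1)$ and $c(-1,3)$ have trivial tame symbols at all primes $p\ge5$. By (6) they come from $H(\mathbb Z[1/6])$. Their images are $(1,1)$ and $(0,-1)$, so $\varphi$ is onto.

The subgroup $\varphi(Z)$ is cyclic and has index at most $2$ in $\mathbb Z\oplus\mathbb F_3^\times$. It is therefore infinite, so $\varphi$ is injective on $Z$. Its index is exactly $2$, because $\mathbb Z\oplus\mathbb F_3^\times$ is not cyclic. This forces $\ker\varphi\subset Z$. Hence $\varphi$ is an isomorphism.

Since $\varphi$ factors through $H(\mathbb Q)$, we get $\mathcal K_{\{\infty,2,3\}}=0$. With (6), this proves the first assertion of Theorem B.

Finally, apply Corollary 3 with $S=\{\infty,2,3\}$ and $T=\Pi\cup\{\infty\}$. The first map of that sequence has the left inverse $\varphi^{-1}\circ(s,\partial_3)$. As $\mathbb F_2^\times$ is trivial, it follows that
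$$\big(s,(\partial_p)_{p\in\Pi}\big)\colon H(\mathcal O_T)\to\mathbb Z\oplus\bigoplus_{p\in\Pi}\mathbb F_p^\times$$
is an isomorphism. ∎

**Remark.** The published proof of (Q1) uses methods from the congruence subgroup problem, and we do not claim independence from those methods. Some information of this kind is implied by the theorem itself. For $A=\mathbb Z[1/6]$ and $p\ge5$, the groups $G\cong P$ are perfect by the Euclidean algorithm and (1), so Theorems A and B together with (3) force $H_1(\Gamma)=\mathbb F_p^\times$. Lemma 1 shows that the generation statement used for this first homology group already suffices for the second homology.
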